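\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

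\title{Maximal bases for Demuth randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is a base for Demuth randomness if it is computable from a sequence that is Demuth random relative to it. We show that the bases do not form an ideal in the Turing degrees, which answers a question of Greenberg and Turetsky. In fact, there are c.e.\ bases whose Turing degree is maximal among all bases. The proof rests on a characterisation of the bases by the a priori probability of their initial segments. We also show that some base is not computable from any finite join of c.e.\ bases, that some strongly jump-traceable c.e.\ set is not computable from any finite join of bases, and that the index set of the c.e.\ bases is $\Pi^0_4$-complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The oracles that compute a given noncomputable set $A$ form a null class. It can happen that one of them is nonetheless random relative to $A$. In that case $A$ is called a \emph{base} for the randomness notion in question. The bases for Martin-L\"of (ML) randomness are exactly the $K$-trivial sets~\cite{HNS}. So they determine an ideal in the Turing degrees, and this ideal is generated by its c.e.\ members~\cite{Nies05}.

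This paper is about the bases for Demuth randomness, which we simply call \emph{bases}. They were first studied by Nies~\cite{Nies12}. Greenberg and Turetsky~\cite{GT} showed that they form a new lowness class, and raised the question whether this class induces an ideal in the Turing degrees. We show that it does not. Our main result, Theorem~\ref{thm:maximal}, gives a c.e.\ base such that no set of strictly greater Turing degree is a base.

\smallskip
\noindent\emph{Background on Demuth randomness and traceability.}
A Demuth test is a sequence of effectively open sets, the $n$th of measure at most $2^{-n}$, in which the index of each component may be revised a computably bounded number of times. A sequence is Demuth random if it lies in only finitely many components of each such test. Relative to an oracle $A$, the bound on the number of revisions need only be $A$-computable.

Demuth randomness is closely tied to strong jump-traceability, a lowness notion due to Figueira, Nies and Stephan~\cite{FNS}. Ku\v cera and Nies~\cite{KN} proved that every c.e.\ set computable from a Demuth random sequence is strongly jump-traceable, and Greenberg and Turetsky~\cite{GT} proved the converse. Nies~\cite{Nies12} showed that every base is strongly jump-traceable. He also showed that the c.e.\ bases properly contain the c.e.\ sets that are computable from all $\w^2$-computably approximable ML-random sequences. In particular, there are noncomputable bases. By~\cite{GT}, some strongly jump-traceable c.e.\ set is not a base.

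The strongly jump-traceable sets, like the $K$-trivial sets, form an ideal generated by its c.e.\ members~\cite{CDG,DGT}. The c.e.\ bases were thus known to lie strictly between two ideals. To our knowledge, no description of the bases other than their definition has been published.

\smallskip
\noindent\emph{Describing the bases without random oracles.}
Let $M(\s)$ be the a priori probability of a string $\s$, that is, the probability that a universal Turing functional with a random oracle outputs an extension of $\s$. In Theorem~\ref{thm:char} we show that \emph{$A$ is a base if and only if
\[ M(A\uhr f(n))>2^{-n}\quad\text{for almost all } n, \]
whenever $f$ is $\w$-computably approximable relative to $A$.} The theorem holds for all sets $A$, whether c.e.\ or not.

The set $A$ occurs twice in this condition. Its initial segments have to be probable, and its computational power determines how probable they have to be. Passing to a higher Turing degree makes the condition harder to meet on both counts.

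\smallskip
\noindent\emph{The Turing degrees of bases.}
We build a base that meets the condition with no room to spare, so that any further computational power destroys it. This yields Theorem~\ref{thm:maximal}: \emph{there is a c.e.\ base of maximal Turing degree among all bases}, and it can be chosen outside finitely many given nontrivial upper cones. Hence for every noncomputable set $B$ there is a c.e.\ base $C$ such that $B\oplus C$ is not a base. In particular, \emph{the join of two c.e.\ bases need not be a base} (Corollary~\ref{cor:noideal}).

One might hope to recover a familiar class by passing to the generated ideal. In Section~\ref{sec:ideals} we show that \emph{the ideal generated by the bases lies strictly between the ideal generated by the c.e.\ bases and the ideal of strongly jump-traceable sets.} The first separation shows that a base need not be computable from a c.e.\ base. The second strengthens the separation of the bases from the strongly jump-traceable sets in~\cite{GT}.

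The definition of a base quantifies over sets. In Section~\ref{sec:index} we show that \emph{the index set of the c.e.\ bases is $\Pi^0_4$-complete}. The same is true of strong jump-traceability, by a theorem of Ng~\cite{Ng}.

\smallskip
\noindent\emph{Techniques from earlier work.}
Tests made of the oracles that compute an initial segment of a given set are used in~\cite{KN,Nies12}. Greenberg, Miller, Nies and Turetsky~\cite[Section~5]{GMNT} use the measure of such oracles to attach a cost function to each $K$-trivial set; for c.e.\ sets it is closely related to $M(A\uhr n)$. To show that a random sequence computes $A$, we collect the oracles that make a mistake into a Solovay test, as in an argument of Hirschfeldt and Miller (see \cite[5.3.15]{NiesBook} and \cite[Prop.~4.2]{BGKNT}). To make $M$ small along a set under construction, we change the set whenever too many oracles compute it. This device is from the constructions of ``smart'' $K$-trivial sets in~\cite{BGKNT} and \cite[Section~4]{GMNT}.

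\smallskip
We do not know how widespread maximality is.

\begin{question}
Is every base computable from a base of maximal Turing degree?
\end{question}

\section{Definitions and basic facts}\label{sec:defs}

We identify sets with infinite binary sequences, and write $\mu$ for the uniform measure on $2^\w$. A function $f$ \emph{dominates} $g$ if $f(n)>g(n)$ for almost all $n$. For standard facts we refer to~\cite{DH,NiesBook}.

A function $f\colon\w\to\w$ is \emph{$\w$-c.a.\ in $B$} if it has a $B$-computable approximation in which the number of changes at $n$ is bounded by a $B$-computable function of $n$. When $B=\emptyset$ we just say that $f$ is $\w$-c.a. Recall that every $\w$-c.a.\ set is truth-table reducible to $\emptyset'$.

\begin{definition}
A \emph{$B$-Demuth test} is a sequence $\seq{\cU_n}$ of $\Sigma^0_1(B)$ classes such that $\mu(\cU_n)\le 2^{-n}$, and an index for $\cU_n$ is given by a function that is $\w$-c.a.\ in $B$. A sequence $Z$ is \emph{$B$-Demuth random} if for each such test, $Z\in\cU_n$ for only finitely many~$n$. A set $A$ is a \emph{base} if $A\leT Z$ for some $A$-Demuth random $Z$.
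\end{definition}

If $A\leT B$, then every $A$-Demuth test is a $B$-Demuth test. So the bases are closed downward under $\leT$. A $B$-Demuth random sequence is ML-random. It therefore passes every \emph{Solovay test}: it lies in only finitely many members of any effective list of $\Sigma^0_1$ classes whose measures have finite sum.

\begin{definition}[\cite{FNS}]
An \emph{order function} is a computable, nondecreasing, unbounded function $h\colon\w\to\w\smallsetminus\{0\}$. A set $A$ is \emph{strongly jump-traceable} if for every order function $h$, every $A$-partial computable function $\theta$ has an \emph{$h$-trace}. This is a uniformly c.e.\ sequence $\seq{V_y}$ such that $|V_y|\le h(y)$ for all $y$, and $\theta(y)\in V_y$ for all $y\in\dom\theta$.
\end{definition}

Let $J^X(\seq{e,n})=\Phi_e^X(n)$ and $X'=\dom J^X$. We measure growth against the nondecreasing functions
\[ \beta^X(n)=\max\{J^X(y): y\le n \text{ and } y\in X'\}, \]
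where $\max\emptyset=0$. We write $\beta$ for $\beta^\emptyset$.

\begin{lemma}\label{lem:beta}\
\begin{enumerate}
\item[(a)] If $g\leT X$, then $\beta\circ g$ and $\beta^X\circ g$ are $\w$-c.a.\ in $X$.
\item[(b)] If $f$ is $\w$-c.a.\ in $Y$ and $Y\leT X$, then $f\le\beta^X\circ g$ for some $g\leT Y$.
\item[(c)] If $X$ is strongly jump-traceable (for instance, $X=\emptyset$) and $\theta$ is $X$-partial computable, then there is a nondecreasing computable function $r$ such that $\theta(y)\le\beta(r(y))$ for all $y\in\dom\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The natural approximations change at most $g(n)+1$ times at $n$.

(b) Fix an approximation to $f$ with bound $b\leT Y$ on the number of changes. Choose $e$ so that $\Phi^X_e(\seq{n,i})$ is the value of the approximation at $n$ after $i$ changes. Let $g(n)=\max_{i\le b(n)}\seq{e,\seq{n,i}}$.

(c) Fix an $h$-trace $\seq{V_y}$ for $\theta$. Choose $e$ so that $\Phi^\emptyset_e(\seq{y,i})$ is the $i$th number enumerated into $V_y$. Let $r(y)=\max\{\seq{e,\seq{x,i}}: x\le y,\ i\le h(x)\}$.
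\end{proof}

\noindent\emph{A priori probability.}
We write $\s\preceq\Phi^X$ if $\Phi^X(n)=\s(n)$ for all $n<|\s|$. Fix the functional $\Upsilon$ given by $\Upsilon^{0^e1X}=\Phi_e^X$. The a priori probability~\cite{ZL} of a binary string $\s$ is $M(\s)=\mu\{X:\s\preceq\Upsilon^X\}$. For every functional $\Phi$ there is a constant $c\in\w$ such that
\begin{equation}\label{eq:universal}
M(\s)\ge 2^{-c}\mu\{X:\s\preceq\Phi^X\}\quad\text{for all }\s.
\end{equation}
The sets
\[ T_k=\{\s: M(\s)>2^{-k}\} \]
are uniformly c.e., closed under initial segments, and increasing in $k$, with $T_0=\emptyset$. Incomparable strings are produced by disjoint sets of oracles. Hence
\begin{equation}\label{eq:width}
\text{every antichain in $T_k$ has fewer than $2^k$ elements.}
\end{equation}

The \emph{rank} $\rk(\s)$ is the least $k$ such that $\s\in T_k$. Applying \eqref{eq:universal} to the identity, fix $c_0$ such that $1\le\rk(\s)\le|\s|+c_0$ for all $\s$. Let $M_s(\s)$ be the measure of the oracles on which $\Upsilon$ produces $\s$ within $s$ steps. Let $\rk_s(\s)$ be the least $k$ such that $M_s(\s)>2^{-k}$ or $k=|\s|+c_0$. Then $\rk_s(\s)$ is computable and nonincreasing in $s$, with limit $\rk(\s)$. Also, $\rk_s(\s)\le\rk_s(\tau)$ whenever $\s\preceq\tau$.

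\begin{definition}
For a set $A$, let $F_A(k)$ be the least $u$ such that $A\uhr u\notin T_k$, or $\infty$ if there is none. We say that $A$ is \emph{likely over $B$} if $F_A$ dominates every function that is $\w$-c.a.\ in $B$.
\end{definition}

Thus $F_A$ is nondecreasing, and $F_A(k)>u$ if and only if $M(A\uhr u)>2^{-k}$. The upper cone of a noncomputable set is null (de Leeuw, Moore, Shannon and Shapiro; Sacks; see~\cite{DH}). So $A$ is noncomputable if and only if all values of $F_A$ are finite.

\section{The bases are the sets that are likely over themselves}\label{sec:char}

The following theorem lets us reason about bases without mentioning Demuth tests.

\begin{theorem}\label{thm:char}
Let $A\leT B$. Then $A$ is computable from a $B$-Demuth random sequence if and only if $A$ is likely over $B$. In particular, $A$ is a base if and only if $A$ is likely over $A$.
\end{theorem}

To code a likely set into a random sequence, we need a well-behaved computable approximation of it. We will see that always following the more probable bit gives one.

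For a string $\alpha$ and a stage $s$, define the sequence $P^\alpha_s$ as follows. It extends $\alpha$, and after an initial segment $\rho\succeq\alpha$, its next bit is $1$ if $\rk_s(\rho1)<\rk_s(\rho0)$, and $0$ otherwise. Define $P^\alpha$ in the same way using $\rk$. The string $P^\alpha_s\uhr x$ depends only on the stage~$s$ ranks of the strings of length at most $x$. So it changes at most $2^{x+1}(x+c_0)$ times, and $\lim_sP^\alpha_s=P^\alpha$.

Let $S_k$ be the set of strings $\rho i$, for $i\in\{0,1\}$, such that both $\rho0$ and $\rho1$ are in $T_k$. A tree with $n$ branching nodes has an antichain of size $n+1$, so $|S_k|<2^{k+1}$ by~\eqref{eq:width}.

\begin{lemma}\label{lem:likely}
Suppose that $A$ is likely over $\emptyset$. Then:
\begin{enumerate}
\item[(a)] $A=P^\alpha$ for some string $\alpha$; in particular, $A$ is $\w$-c.a.
\item[(b)] $A$ is strongly jump-traceable.
\end{enumerate}
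\end{lemma}

\begin{proof}
Let $\seq{D_k}$ be uniformly c.e.\ sets of strings with $|D_k|$ computably bounded. We first observe that
\begin{equation}\label{eq:sparse}
\s\in D_{\rk(\s)}\text{ for only finitely many }\s\prec A.
\end{equation}
Indeed, the greatest length of a string in $D_{k+1}$ is an $\w$-c.a.\ function of $k$, and so is dominated by $F_A$. Thus for large $k$, every initial segment of $A$ in $D_{k+1}$ has rank at most $k$. Since each $D_k$ is finite, \eqref{eq:sparse} follows.

(a) Take $D_k=S_k$. By \eqref{eq:sparse}, every sufficiently long $\rho i\prec A$ has smaller rank than its sibling $\rho(1-i)$. So $A=P^\alpha$ for any sufficiently long $\alpha\prec A$.

(b) Fix a functional $\Psi$ and an order function $h$. Let $D_k$ consist of the $\s\in T_k$ such that, for some $y$ with $h(y)<2^k$, the computation $\Psi^\s(y)$ converges with use exactly $|\s|$. For each $y$ these strings form an antichain, so $|D_k|$ is computably bounded.

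For $y\in\dom\Psi^A$, let $\s_y\prec A$ be the segment used in computing $\Psi^A(y)$. If $h(y)<2^{\rk(\s_y)}$, then $\s_y$ is one of the finitely many strings in \eqref{eq:sparse}. This bounds $h(y)$, and hence $y$. So for almost all $y\in\dom\Psi^A$, the value $\Psi^A(y)$ belongs to
\[ V_y=\{\Psi^\s(y):\s\in T_{\lfloor\log_2h(y)\rfloor}\text{ and }\Psi^\s(y)\text{ converges}\}. \]
By \eqref{eq:width}, $|V_y|\le h(y)$. Replacing finitely many $V_y$ by singletons gives an $h$-trace.
\end{proof}

Fix $\alpha$. A stage $s$ is a \emph{$k$-revision} if some $\s\prec P^\alpha_s$ with $\rk_s(\s)\le k$ is not an initial segment of $P^\alpha_{s+1}$. This is a c.e.\ property of $k$ and $s$.

\begin{lemma}\label{lem:revisions}
There are at most $k2^{k+1}$ many $k$-revisions.
\end{lemma}

\begin{proof}
Let $s$ be a $k$-revision, and let $\rho$ be the longest common initial segment of $P^\alpha_s$ and $P^\alpha_{s+1}$. Let $\tau\prec P^\alpha_s$ and $\tau'\prec P^\alpha_{s+1}$ be its two immediate extensions. Then
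\[ \rk_{s+1}(\tau')\le\rk_{s+1}(\tau)\le\rk_s(\tau)\le k, \]
so $\tau'\in S_k$. Moreover $\rk_{s+1}(\tau')<\rk_s(\tau')$, as otherwise $\tau$ would still be preferred at stage $s+1$. The rank of a given string drops to a value in $\{1,\dots,k\}$ at most $k$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
($\Rightarrow$) Let $A=\Phi^Z$, where $Z$ is $B$-Demuth random, and let $c$ be as in \eqref{eq:universal}. Given $f$ that is $\w$-c.a.\ in $B$, let $\s_n=A\uhr f(n+c)$. Since $A\leT B$, the map $n\mapsto\s_n$ is $\w$-c.a.\ in $B$. Enumerate $\{X:\s_n\preceq\Phi^X\}$ into $\cU_n$, stopping if the measure is about to exceed $2^{-n}$. This defines a $B$-Demuth test, and $Z\in\cU_n$ unless the enumeration is stopped. So it is stopped for almost all $n$. For these $n$ we have $M(\s_n)>2^{-n-c}$, that is, $F_A(n+c)>f(n+c)$.

\smallskip
($\Leftarrow$) We first explain the idea. For each $k$ we approximate a position beyond $F_A(k)$, and we write a block of zeros into a random sequence at the final position. The blocks are so sparse that the sequence remains $B$-Demuth random. It believes the approximation to $A$ at stages at which it sees zeros in the current blocks. It can only be misled by a revision, and there are few revisions compared with the probability of seeing zeros in a block.

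We now give the details. We may assume that $A$ is noncomputable. By Lemma~\ref{lem:likely}, fix $\alpha$ with $A=P^\alpha$, and write $A_s=P^\alpha_s$. Define markers by $q_0(k)=0$ and, for $s>0$,
\[
q_s(k)=\begin{cases} s&\text{if }\rk_s(A_s\uhr q_{s-1}(k))\le k,\\ q_{s-1}(k)&\text{otherwise.}\end{cases}
\]
If marker $k$ moved infinitely often, then at a late move $s$ we would have $A\uhr F_A(k)\preceq A_s\uhr q_{s-1}(k)\in T_k$, which is impossible. So it reaches a final position $q(k)$. Then $A\uhr q(k)\notin T_k$, since otherwise the marker would move again. Thus $q(k)\ge F_A(k)$. Let
\[ I_{k,s}=[q_s(k),\,q_s(k)+2k)\qquad\text{and}\qquad I=\bigcup_k\,[q(k),\,q(k)+2k). \]
The theorem follows from the next two claims.

\begin{claim}\label{clm:computes}
Every ML-random set $Z$ that is disjoint from $I$ computes $A$.
\end{claim}

For each $k$ and each $(k+1)$-revision $s$, let $\cV_{k,s}$ be the class of sets that are disjoint from $I_{k,s}$, or from the block that marker $k$ occupied immediately before $I_{k,s}$, if there is one. By Lemma~\ref{lem:revisions}, the measures of these classes sum to at most
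\[ \sum_k(k+1)2^{k+2}\cdot2\cdot2^{-2k}<\infty. \]
So they form a Solovay test, and $Z\in\cV_{k,s}$ for only finitely many pairs $(k,s)$.

Given $x$, use $Z$ to find a stage $t\ge x$ such that $Z\cap I_{k,t}=\emptyset$ for all $k\le x+c_0$. Every sufficiently large $t$ has this property. We show that $A_t\uhr x=A\uhr x$ if $x$ is large.

Suppose that $A_t\uhr x\ne A\uhr x$. Let $s\ge t$ be least such that $A_{s+1}\uhr x\ne A_t\uhr x$, and let $k+1=\rk_s(A_t\uhr x)$. Then $0\le k\le x+c_0$, and $s$ is a $(k+1)$-revision. For every $t'\in(t,s]$ we have $\rk_{t'}(A_{t'}\uhr x)>k$. So marker $k$ can move at such a stage $t'$ only from a position below $x$, and it then moves to $t'>x$. Hence it moves at most once during $(t,s]$. As $Z\cap I_{k,t}=\emptyset$, it follows that $Z\in\cV_{k,s}$. Since $s\ge x$, this happens for only finitely many $x$. Claim~\ref{clm:computes} is proved.

\begin{claim}\label{clm:random}
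Some $B$-Demuth random set is disjoint from $I$.
\end{claim}

Let $\nu$ be the distribution of $X\smallsetminus I$, where $X$ is distributed according to $\mu$. If membership in a class $\cV$ depends only on the first $u$ bits, then
\begin{equation}\label{eq:nu}
\nu(\cV)\le2^{|I\cap[0,u)|}\mu(\cV).
\end{equation}
There are only countably many $B$-Demuth tests. So by the Borel--Cantelli lemma, it suffices to show that $\sum_n\nu(\cU_n)<\infty$ for each such test $\seq{\cU_n}$. We do this by cutting the test into clopen pieces; compare \cite[Section~2]{GT}.

Let $\cU_n[s]$ be the clopen set generated by the strings of length at most $s$ that the final index of $\cU_n$ enumerates within $s$ steps. Let $u(n,m)$ be the last $s$ at which $\lfloor2^m\mu(\cU_n[s])\rfloor$ increases, or $0$ if there is none. Then $\mu(\cU_n\smallsetminus\cU_n[u(n,m)])\le2^{-m}$. The function $u$ is $\w$-c.a.\ in $B$, because each version of the index of $\cU_n$ accounts for at most $2^m+1$ guesses at $u(n,m)$. Hence so is the nondecreasing function
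\[ f(m)=\max\big(\{m\}\cup\{u(n,m'):n,m'\le m\}\big). \]

Since $A$ is likely over $B$, there is a $k_0$ such that $q(k)\ge F_A(k)>f(2k(k+1))$ for all $k\ge k_0$. So if $k\ge k_0$ and $q(k)<f(m)$, then $k(k+1)<m/2$. The blocks numbered $0,\dots,k$ have total length $k(k+1)$. Therefore there is a constant $c$ such that
\[ |I\cap[0,f(m))|\le m/2+c\quad\text{for all }m. \]
Now $\cU_n$ is the union of $\cU_n[f(n)]$ and the sets $\cU_n[f(m)]\smallsetminus\cU_n[f(m-1)]$ for $m>n$. The piece numbered $m\ge n$ depends only on the first $f(m)$ bits, and has $\mu$-measure at most $2^{-m+1}$. By~\eqref{eq:nu},
\[ \nu(\cU_n)\le\sum_{m\ge n}2^{m/2+c}\,2^{-m+1}=O(2^{-n/2}). \]
This proves Claim~\ref{clm:random}, and the theorem.
\end{proof}

\section{There is a base of maximal Turing degree}\label{sec:maximal}

Call a base $C$ \emph{maximal} if every base that computes $C$ is computable from $C$.

\begin{theorem}\label{thm:maximal}
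Let $\cB$ be a finite collection of noncomputable sets. There is a noncomputable c.e.\ maximal base that computes no member of $\cB$.
\end{theorem}

By repeated application, there are infinitely many Turing degrees of maximal bases. The theorem also answers the question from~\cite{GT}.

\begin{corollary}\label{cor:noideal}
For every noncomputable set $B$, there is a c.e.\ base $C$ such that $B\oplus C$ is not a base. In particular, there are two c.e.\ bases whose join is not a base.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:maximal} with $\cB=\{B\}$. For the second statement, let $B$ be a noncomputable c.e.\ base.
\end{proof}

Theorem~\ref{thm:maximal} rests on a lemma that allows us to prescribe the growth of $F_C$. Roughly, we can make $F_C$ grow like $\beta\circ H$ for a function $H$ of our choice, and the definition of $H$ may refer to the jump of the set $C$ that is being built.

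\begin{definition}
A \emph{scale} assigns to each set $X$ a nondecreasing function $H^X\colon\w\to\w\cup\{\infty\}$ with $H^X(n)\ge n$, in such a way that for a single truth-table reduction $\Theta$,
\[ \Theta^{X'}(n,y)=1\iff y\le H^X(n)\qquad\text{for all }X,n,y. \]
We say that $H^X$ is \emph{finite} if it does not take the value $\infty$.
\end{definition}

\begin{lemma}\label{lem:main}
From a reduction $\Theta$ that defines a scale, one can effectively obtain a c.e.\ set $C$ such that the following hold for $H=H^C$.
\begin{enumerate}
\item[(i)] If $H$ is not finite, then $C$ is computable.
\item[(ii)] If $H$ is finite, then $F_C\le\beta\circ r\circ H$ for some nondecreasing computable function~$r$. In particular, $C$ is noncomputable.
\item[(iii)] If $H$ is finite, $Y\leT C$, and $H$ dominates every $Y$-computable function, then $C$ is likely over $Y$.
\end{enumerate}
There is also a set $C$, not required to be c.e., that satisfies \textup{(i)--(iii)} and is $1$-generic if $H^C$ is finite.
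\end{lemma}

We postpone the proof to Section~\ref{sec:proof}. For Theorem~\ref{thm:maximal}, we want $H^C$ to dominate all $C$-computable functions, but not all $B$-computable functions for any base $B$ strictly above $C$. The functions that will escape it are the following.

Given a computable approximation $\seq{A_s}$ of a set $A$, let
\[ g_A(k)=\min\{s\ge k: A_s\uhr k=A\uhr k\}. \]
This function is nondecreasing and $A$-computable. The next lemma is a form of an argument of Miller and Martin~\cite{MM}.

\begin{lemma}\label{lem:MM}
If $g_A(k)\le h(k)$ for all $k$ in an infinite set $E$, then $A\leT h\oplus E$. In particular, every function that dominates $g_A$ computes $A$.
\end{lemma}

\begin{proof}
Given $x$, search for $k>x$ in $E$ such that $A_s(x)$ is constant for $s\in[k,h(k)]$. Every sufficiently large $k\in E$ will do. The interval contains $g_A(k)$, so the constant value is $A(x)$.
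\end{proof}

Consider the c.e.\ sets $W_e$ with their standard enumerations, and the sets $P^\alpha$ with the approximations $\seq{P^\alpha_s}$. Let $G_0,G_1,\dots$ be an effective list of all functions
\[ \min(g_{A_1},\dots,g_{A_m}),\qquad m\ge1, \]
formed from these approximations, with each function occurring infinitely often. (The case $m>1$ will be needed in Section~\ref{sec:ideals}.) For all these approximations, the number of changes of $A_t\uhr k$ is bounded by a single computable function of $k$. At a stage $t\ge k$, we can guess that $g_A(k)$ is the least $s\ge k$ with $A_s\uhr k=A_t\uhr k$. So $(j,k)\mapsto G_j(k)$ is $\w$-c.a.

Next, let $N^X_j(k)$ be the maximum of $k$ and all values $\Phi^X_e(n)$ such that $e<j$, $n\le k$, and $\Phi_e^X(0),\dots,\Phi_e^X(n)$ all converge. For fixed $j$, the function $N^X_j$ is $X$-computable, since each non-total $\Phi^X_e$ contributes only finitely many values. It bounds every total $\Phi^X_e$ with $e<j$. The relation $N^X_j(k)\ge y$ is uniformly $\Sigma^0_1(X)$.

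\begin{lemma}\label{lem:scale}
Let $\cB$ be a finite collection of noncomputable $\w$-c.a.\ sets. There is a scale with the following properties for every set $X$.
\begin{enumerate}
\item[(a)] If $X$ is computable, then $H^X$ is finite.
\item[(b)] If $H^X$ is finite, then $X$ computes no member of $\cB$, and $H^X$ dominates every $X$-computable function.
\item[(c)] If $H^X$ is finite and dominates $G_j$, then some $X$-computable function dominates $G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_j$ be the least $k\ge j$, if there is one, such that
\begin{enumerate}
\item[(1)] $G_j(k)>N^X_j(k)$, and
\item[(2)] there are no $e<j$ and $B\in\cB$ with $B\uhr k\preceq\Phi^X_e$.
\end{enumerate}
Define
\[ H^X(n)=\min\{G_j(k_j): k_j\text{ exists and }k_j\ge n\}, \]
where $\min\emptyset=\infty$. This function is nondecreasing, and $H^X(n)\ge n$.

We have $H^X(n)<y$ if and only if there are $j\le k<y$ such that $k\ge n$, $G_j(k)<y$ and $k=k_j$. Since $G_j$ is nondecreasing, this can be decided from the following data, for $e,j,k<y$ and $B\in\cB$: the numbers $\min(G_j(k),y)$ and $\min(N_j^X(k),y)$, the bit $B(k)$, and the truth values of $\Phi^X_e(k)=0$ and $\Phi^X_e(k)=1$. Each item is determined by finitely many questions to a fixed $\w$-c.a.\ set or a uniformly $\Sigma^0_1(X)$ set. So we have defined a scale.

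As $k_j\ge j$, the function $H^X$ is finite if and only if $k_j$ exists for infinitely many~$j$. We also note:
\begin{itemize}
\item[($*$)] If $X$ computes no member of $\cB$, and no $X$-computable function dominates $G_j$, then $k_j$ exists.
\end{itemize}
Indeed, in that case (1) holds for infinitely many $k$, and (2) holds for almost all $k$.

(a) Apply ($*$) to the infinitely many $j$ with $G_j=g_W$, where $W$ is a fixed noncomputable c.e.\ set. Lemma~\ref{lem:MM} shows that the hypothesis holds.

(b) If $\Phi^X_e\in\cB$, then $k_j$ does not exist for $j>e$, so $H^X$ is not finite. Next, let $\Phi^X_e$ be total, and let $n$ exceed all existing $k_j$ with $j\le e$. Then for some $j>e$ with $k_j\ge n$,
\[ H^X(n)=G_j(k_j)>N^X_j(k_j)\ge\Phi^X_e(n). \]

(c) Suppose that no $X$-computable function dominates $G_j$. By (b) and ($*$), $k_i$ exists for each of the infinitely many $i$ with $G_i=G_j$. For these $i$ we have $H^X(k_i)\le G_j(k_i)$ and $k_i\ge i$. So $H^X$ does not dominate $G_j$.
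\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}, assuming Lemma~\ref{lem:main}]
Bases only compute bases, so we may discard the members of $\cB$ that are not bases. The remaining ones are $\w$-c.a., by Theorem~\ref{thm:char} and Lemma~\ref{lem:likely}. Apply Lemma~\ref{lem:main} to the scale from Lemma~\ref{lem:scale}, obtaining $C$ and $H=H^C$.

If $H$ were not finite, then $C$ would be computable by (i), contrary to (a). So $H$ is finite, and $C$ is noncomputable by (ii). By (b) and (iii), $C$ computes no member of~$\cB$ and is likely over $C$. So $C$ is a base.

Let $B$ be a base that computes $C$. Then $C$ is computable from a $B$-Demuth random sequence, and so is likely over $B$. Write $B=P^\alpha$, and form $g_B$ from the approximation $\seq{P^\alpha_s}$. With $r$ as in (ii), the function $\beta\circ r\circ g_B$ is $\w$-c.a.\ in $B$. So for almost all $k$,
\[ \beta(r(g_B(k)))<F_C(k)\le\beta(r(H(k))). \]
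Since $\beta\circ r$ is nondecreasing, $H$ dominates $g_B$. By (c), some $C$-computable function dominates $g_B$. Hence $B\leT C$ by Lemma~\ref{lem:MM}.
\end{proof}

\section{Ideals generated by bases}\label{sec:ideals}

We now separate three ideals: the one generated by the c.e.\ bases, the one generated by all bases, and the strongly jump-traceable sets.

\begin{theorem}\label{thm:generic}
There is a $1$-generic maximal base that is not computable from any finite join of c.e.\ bases.
\end{theorem}

\begin{theorem}\label{thm:sjt}
There is a strongly jump-traceable c.e.\ set that is not computable from any finite join of bases.
\end{theorem}

A join of bases need not be a base, but it retains a weak form of the domination property in Theorem~\ref{thm:char}. Our first lemma expresses this. The second shows that the weak form still has content.

\begin{lemma}\label{lem:join}
Let $C$ and $H$ be as in Lemma~\ref{lem:main}, with $H$ finite. Suppose that $A_1,\dots,A_m$ are bases whose join computes $C$, and that $g_i\leT A_i$ for each $i$. Then $H$ dominates $G=\min(g_1,\dots,g_m)$.
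\end{lemma}

\begin{proof}
We write $\ge^\times$ for inequality up to a positive constant factor. Let $A=A_1\oplus\dots\oplus A_m$. Apply \eqref{eq:universal} to the functional that splits its oracle into $m$ columns, runs $\Upsilon$ on each, and joins the outputs. This gives $M(A\uhr u)\ge^\times\prod_iM(A_i\uhr u)$.

Suppose that $f_i$ is $\w$-c.a.\ in $A_i$ for each $i$. By Theorem~\ref{thm:char}, $F_{A_i}$ dominates the function $n\mapsto\max\{f_i(k):k<2m(n+1)\}$. Taking $n=\lfloor k/(2m)\rfloor$, we see that $M(A_i\uhr f_i(k))>2^{-k/(2m)}$ for almost all $k$. Therefore
\begin{equation}\label{eq:join}
M\big(A\uhr\min\nolimits_if_i(k)\big)\ge^\times2^{-k/2}.
\end{equation}
Letting all the $f_i$ be the same $\w$-c.a.\ function shows that $A$ is likely over $\emptyset$. So $A$ is strongly jump-traceable by Lemma~\ref{lem:likely}.

Let $C=\Psi^A$, and let $\psi(u)$ be the use of the computation of $C\uhr u$, with $\psi(0)=0$. Applying \eqref{eq:universal} to the composition of $\Psi$ with $\Upsilon$ gives $M(C\uhr u)\ge^\times M(A\uhr\psi(u))$. Lemma~\ref{lem:beta}(c), applied to $\psi\circ J^\emptyset$, gives a nondecreasing computable function $r'$ with $\psi\circ\beta\le\beta\circ r'$.

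Now let $r$ be as in Lemma~\ref{lem:main}(ii), and let $f_i=\beta\circ r'\circ r\circ g_i$. This function is $\w$-c.a.\ in $A_i$, and $\psi(\beta(r(G(k))))\le\min_if_i(k)$. By \eqref{eq:join},
\[ M\big(C\uhr\beta(r(G(k)))\big)\ge^\times2^{-k/2}. \]
So for almost all $k$ we have $\beta(r(G(k)))<F_C(k)\le\beta(r(H(k)))$, and hence $G(k)<H(k)$.
\end{proof}

\begin{lemma}\label{lem:escape}
Fix computable approximations of sets $A_1,\dots,A_m$, and let $G=\min(g_{A_1},\dots,g_{A_m})$.
\begin{enumerate}
\item[(a)] If no $A_i$ is computable from the join of the others (the empty join being~$\emptyset$), then no computable function dominates $G$.
\item[(b)] If the approximations are enumerations and no $A_i$ is computable from $X$, then no $X$-computable function dominates $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be computable in case (a), and $X$-computable in case (b). Let $E_0=\w$, and let $E_i=\{k\in E_{i-1}:g_{A_i}(k)>h(k)\}$. It suffices to show that $E_m$ is infinite. If it is not, let $i$ be least such that $E_i$ is finite. Then $E=E_{i-1}\smallsetminus E_i$ is infinite, and $g_{A_i}\le h$ on $E$.

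In case (a), $E$ is computable from $A_1\oplus\dots\oplus A_{i-1}$. By Lemma~\ref{lem:MM}, so is $A_i$, which is a contradiction.

In case (b), the relation $g_{A_l}(k)>h(k)$ is $\Sigma^0_1(X)$ for each $l$: it says that $h(k)<k$, or that some number below $k$ enters $A_l$ after stage $h(k)$. So $E$ is $X$-c.e., and has an infinite $X$-computable subset. By Lemma~\ref{lem:MM}, $A_i\leT X$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Carry out the proof of Theorem~\ref{thm:maximal} with $\cB=\emptyset$, using the second set provided by Lemma~\ref{lem:main}. We obtain a $1$-generic maximal base $C$, with $H=H^C$ finite.

Suppose that $C$ is computable from the join of c.e.\ bases $A_1,\dots,A_m$. Since $C$ is noncomputable, we may assume that $m\ge1$ and that each $A_i$ is noncomputable. Form $G=\min_ig_{A_i}$ from their standard enumerations. By Lemma~\ref{lem:join}, $H$ dominates~$G$. So by Lemma~\ref{lem:scale}(c), some $C$-computable function dominates $G$. But a $1$-generic set computes no noncomputable c.e.\ set~\cite{Jockusch}, so this contradicts Lemma~\ref{lem:escape}(b).
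\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sjt}]
Let $H$ be the function $H^\emptyset$ from Lemma~\ref{lem:scale}, with $\cB=\emptyset$. It is finite and dominates every computable function. Assigning $H$ to every set $X$ defines a scale; let $C$ be the c.e.\ set that Lemma~\ref{lem:main} provides for it. Then $C$ is noncomputable and likely over $\emptyset$. By Lemma~\ref{lem:likely}, it is strongly jump-traceable.

Suppose that $C$ is computable from a join of bases $A_1,\dots,A_m$, with $m$ as small as possible. Then $m\ge1$, and no $A_i$ is computable from the join of the others. Write each $A_i$ in the form $P^\alpha$, and form $G=\min_ig_{A_i}$ accordingly. By Lemma~\ref{lem:join}, $H$ dominates $G$. So by Lemma~\ref{lem:scale}(c), some computable function dominates $G$. This contradicts Lemma~\ref{lem:escape}(a).
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

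We build the two sets by two versions of one construction, the \emph{c.e.\ version} and the \emph{generic version}.

Here is the plan. Each \emph{level} $k$ has a movable marker $p(k)$, followed by a block of $2^k$ numbers. When the approximation to $C$, up to the end of this block, enters $T_k$, level $k$ changes $C$ inside the block. This keeps $F_C(k)$ from exceeding the end of the block. By \eqref{eq:width}, the number of such changes is computably bounded, however often the markers move. The bound has two consequences. First, $C\uhr p(k)$ is fairly probable, which gives a lower bound on $F_C$. Second, $C'$ has an approximation with a computably bounded number of changes, so we can follow $H=H^C$ through $\Theta$ while we build $C$. We use this to move $p(k)$ beyond $\beta^C(H(k))$, but not much further.

\subsubsection*{Conventions}
The markers have the form $p(k)=L(k)+2^k$, where initially $L(k)=0$. Let $p^+(k)=p(k)+2^k$. The \emph{block} of level $k$ is the interval $[p(k),p^+(k))$.

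To \emph{lift marker $k$} at stage $s$ is to give all $L(j)$, for $j\ge k$, a common new value. This value is larger than $s$, all earlier values of $L$, all numbers put into $C$ so far, and the lengths of all strings $\tau$ used so far in Step~2 below. Thus markers only move upward, we always have $p^+(k)\le p(k+1)$, and each new block is disjoint from the current version of $C$.

Let $C_s$ be the finite set at the beginning of stage $s$, with $C_0=\emptyset$. Let $C'[s]$ be the set of $y<s$ such that $J^{C_s}(y)$ converges within $s$ steps, with value and use below~$s$. A pair $(n,y)$ is \emph{permitted} at stage $s$ if
\[ \Theta^{C'[s]}(k,v)=1\quad\text{for all $k,v$ with } n\le k<v\le y. \]
Note that $(y,y)$ is always permitted. In the generic version we view each $W_k$ as a set of strings, and levels may be declared \emph{satisfied}. Initially none is.

\subsubsection*{Construction}
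Stage $s$ has two steps.

\emph{Step 1.} A pair $(n,y)$ \emph{requires attention} if it is permitted, $y\in C'[s]$, and the value or the use of $J^{C_s}(y)$ is at least $p(n)$. This implies that $n,y<s$. If there is such a pair, choose one with $n$ least, and lift marker $n$ on its behalf. After this step, no pair requires attention.

\emph{Step 2.} A level $k<s$ \emph{wants to act} if one of the following holds:
\begin{enumerate}
\item[(A)] $\rk_s(C_s\uhr p^+(k))\le k$;
\item[(B)] (in the generic version only) (A) fails, $k$ is not satisfied, and some $\tau\in W_{k,s}$ extends $C_s\uhr p^+(k)$.
\end{enumerate}
If no level wants to act, let $C_{s+1}=C_s$. Otherwise, the least such level $k$ \emph{acts}. In case~(A), obtain $C_{s+1}$ by adding the least number in the block of $k$ that is not in $C_s$, and declare $k$ not satisfied. In case~(B), let $C_{s+1}=\tau0^\infty$ for the first such $\tau$, and declare $k$ satisfied. In both cases, lift marker $k+1$, and declare all levels greater than $k$ not satisfied.

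\subsubsection*{Verification}
We will repeatedly use the following observation. An action of level $k$ does not change $C$ below $p(k)$, and if it is of type (B), it does not change $C$ below $p^+(k)$.

\begin{claim}\label{clm:actions}
Actions of type (A) can always be carried out. There is a computable function $a$ such that the levels below $k$ act at most $a(k)$ times in total.
\end{claim}

\begin{proof}
Consider a maximal interval of stages during which no level below $k$ acts. If level $k$ adds $x$ to $C$ by an action of type (A) in this interval, then $x$ stays in $C$ for the rest of the interval. So the strings $C_s\uhr p^+(k)$ that prompt its actions of type~(A) in the interval are pairwise incomparable. They lie in $T_k$, so there are fewer than $2^k$ of them. All elements of $C$ in the current block of $k$ were added by these actions, because any action of a lower level gives $k$ a new block. Hence the block is never full.

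Between two actions of level $k$ of type (B) in the interval there is one of type~(A). So level $k$ acts at most $2^{k+1}$ times in the interval. We can therefore take $a(0)=0$ and $a(k+1)=a(k)+(a(k)+1)2^{k+1}$.
\end{proof}

Since $p(k)\ge2^k$, it follows that $C=\lim_sC_s$ exists. In the c.e.\ version $C$ is c.e., uniformly in $\Theta$. Let $H=H^C$.

\begin{claim}\label{clm:jump}
$\Theta^{C'[s]}(k,v)$ converges to $\Theta^{C'}(k,v)$, and the number of its changes is bounded by a computable function of $k$ and $v$. If $y\le H(n)$ and $y\in C'$, then eventually $p(n)>J^C(y)$.
\end{claim}

\begin{proof}
Let $y\in C'[s]$. Since $(y,y)$ is permitted, after Step~1 the use of $J^{C_s}(y)$ is below $p(y)$. So the computation survives stage $s$ unless a level below $y$ acts. Hence $C'[s](y)$ changes at most $2a(y)+1$ times, and converges to $C'(y)$. The first statement follows, as $\Theta$ is a truth-table reduction.

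If $y\le H(n)$ and $n\le k<v\le y$, then $v\le H(k)$. So $(n,y)$ is permitted at almost all stages. The second statement now follows from Step~1.
\end{proof}

We can now prove (i). Suppose that $H(n)=\infty$. As $J^C$ takes arbitrarily large values, Claim~\ref{clm:jump} shows that $p(n)$ tends to infinity. Once the levels below $n$ have stopped acting, $C$ never changes below the current position of $p(n)$. So $C$ is computable.

From now on we assume that $H$ is finite.

\begin{claim}\label{clm:upper}
Every marker reaches a final position. There is a nondecreasing computable function $r$ such that the final value of $p^+(k)$ is at most $\beta(r(H(k)))$, for all $k$.
\end{claim}

\begin{proof}
For $k<v$, call a stage $s$ a \emph{$(k,v)$-event} if $s=0$, or a level below $k$ acted at stage $s-1$, or $\Theta^{C'[s]}(k,v)\ne\Theta^{C'[s-1]}(k,v)$. By Claims \ref{clm:actions} and~\ref{clm:jump}, the number of $(k,v)$-events is bounded by a computable function of $v$. Let $\theta(k,v,i,j)$ be the value of $p^+(k)$ once it has changed exactly $j$ times since the beginning of the $i$th $(k,v)$-event. The function $\theta$ is partial computable.

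Fix $k$, let $v=H(k)+1$, and let $s_0$ be the last $(k,v)$-event. From stage $s_0$ on, no level below $k$ acts, and $\Theta^{C'[s]}(k,v)=0$. So no pair $(n,y)$ with $n\le k$ and $y\ge v$ is permitted. Thus $p^+(k)$ changes only in Step~1, on behalf of pairs $(n,y)$ with $n\le k$ and $y<v$. Each such pair is responsible at most once: afterwards the value and the use of its computation lie below $p(n)$, and no level below $n$ acts. So there are at most $v^2$ further changes.

The final value of $p^+(k)$ is therefore of the form $\theta(k,v,i,j)$, where all four arguments are bounded by a fixed computable function of $H(k)$. The claim follows from Lemma~\ref{lem:beta}(c) with $X=\emptyset$.
\end{proof}

In the rest of the proof, $p(k)$ and $p^+(k)$ denote the final values. Each level $k$ wants to act only finitely often, since otherwise some level $j\le k$ would act infinitely often. So $C\uhr p^+(k)\notin T_k$, that is, $F_C(k)\le p^+(k)$. Together with Claim~\ref{clm:upper}, this proves (ii).

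In the generic version, suppose first that level $k$ is eventually always satisfied. After its last action only higher levels act, and their markers lie beyond the string $\tau\in W_k$ that it chose. So $\tau\prec C$. Otherwise $k$ is eventually never satisfied, and then no extension of $C\uhr p^+(k)$ is in $W_k$. Thus $C$ is $1$-generic.

\begin{claim}\label{clm:lower}
There is a strictly increasing computable function $d$ such that $F_C(d(n))>\beta^C(H(n))$ for all $n$.
\end{claim}

\begin{proof}
Write $p_s(n)$ for the position of marker $n$ at the beginning of stage $s$. Define a functional as follows. On an oracle extending $0^{\seq{n,i}}1$, it outputs $C_s\uhr p_s(n)$ for every $s$ such that the levels below $n$ acted exactly $i$ times before stage $s$. These strings form a chain, so the functional is well defined. For some $i\le a(n)$, the output extends $C\uhr p(n)$. By \eqref{eq:universal}, there is a strictly increasing computable function $d$ with $M(C\uhr p(n))>2^{-d(n)}$ for all $n$. So $F_C(d(n))>p(n)$, and $p(n)>\beta^C(H(n))$ by Claim~\ref{clm:jump}.
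\end{proof}

It remains to prove (iii). Let $Y$ be as stated there, and let $f$ be $\w$-c.a.\ in $Y$. By Lemma~\ref{lem:beta}(b), there is a function $g\leT Y$ such that $\max\{f(k):k<d(n+1)\}\le\beta^C(g(n))$ for all $n$. Since $H$ dominates $g$, for large $n$ and $d(n)\le k<d(n+1)$ we have
\[ F_C(k)\ge F_C(d(n))>\beta^C(H(n))\ge\beta^C(g(n))\ge f(k). \]
So $C$ is likely over $Y$. This completes the proof of Lemma~\ref{lem:main}.\qed

\section{The index set of the c.e.\ bases}\label{sec:index}

Theorem~\ref{thm:char} gives an arithmetical definition of the bases. One more choice of scale shows that for c.e.\ sets, the complexity of this definition is optimal.

\begin{theorem}\label{thm:index}
The set $\{z: W_z\text{ is a base}\}$ is $\Pi^0_4$-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:char} and Lemma~\ref{lem:beta}, $A=W_z$ is a base if and only if $F_A$ dominates $\beta^A\circ g$ for every $g\leT A$. This says that for every $e$, either $\Phi^A_e$ is not total, or for almost all $n$,
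\[ \forall y,w,u\ \big[\,(\Phi^A_e(n)=w\ \&\ y\le w\ \&\ J^A(y)=u)\ \to\ A\uhr u\in T_n\,\big]. \]
Uniformly in $z$, the hypothesis of this implication is $\Sigma^0_2$ and its conclusion is $\Delta^0_2$. So both alternatives are $\Sigma^0_3$, and the index set is $\Pi^0_4$.

For hardness, let $R$ be a $\Pi^0_4$ set. There are uniformly c.e.\ sets $V_{z,e,i}$ such that
\[ z\in R\iff\forall e\,\exists i\ (V_{z,e,i}\text{ is infinite}). \]
Fix $z$. Call $k$ \emph{$e$-marked} if for some $i\le k$, it is the least number that is at least $i$ and exceeds every element of $V_{z,e,0}\cup\dots\cup V_{z,e,i}$. This relation is truth-table reducible to~$\emptyset'$, uniformly in $z$. There are infinitely many $e$-marked numbers if and only if $V_{z,e,i}$ is finite for every $i$. With $N^X_e$ as in Section~\ref{sec:maximal}, let
\[ H^X(n)=\min\{N^X_e(k): k\ge n,\ e\le k,\text{ and either $e=k$ or $k$ is $e$-marked}\}. \]
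Since $N^X_e(k)\ge k$, only numbers $e\le k<y$ are relevant in deciding whether $H^X(n)<y$. So this is a scale, uniformly in $z$, and every $H^X$ is finite. Lemma~\ref{lem:main} provides a c.e.\ set $C$, effectively in $z$. Let $H=H^C$.

Suppose that $z\in R$, and let $\Phi^C_j$ be total. If $n$ exceeds $j$ and all numbers that are $e$-marked for some $e\le j$, then every term in the definition of $H(n)$ has $e>j$. So $H(n)\ge\Phi^C_j(n)$. As $j$ was arbitrary, $H$ dominates every $C$-computable function. By Lemma~\ref{lem:main}(iii) and Theorem~\ref{thm:char}, $C$ is a base.

Suppose that $z\notin R$. Then for some $e$ there are infinitely many $e$-marked numbers $k\ge e$. For these $k$ we have $H(k)\le N^C_e(k)$, and so $F_C(k)\le\beta(r(N^C_e(k)))$ by Lemma~\ref{lem:main}(ii). The function $\beta\circ r\circ N^C_e$ is $\w$-c.a.\ in $C$. So $C$ is not likely over~$C$, and hence is not a base.
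\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKNT} L.~Bienvenu, N.~Greenberg, A.~Ku\v cera, A.~Nies and D.~Turetsky, \emph{Coherent randomness tests and computing the $K$-trivial sets}, J. Eur. Math. Soc. \textbf{18} (2016), 773--812.

\bibitem{CDG} P.~Cholak, R.~Downey and N.~Greenberg, \emph{Strong jump-traceability I: the computably enumerable case}, Adv. Math. \textbf{217} (2008), 2045--2074.

\bibitem{DGT} D.~Diamondstone, N.~Greenberg and D.~Turetsky, \emph{Inherent enumerability of strong jump-traceability}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1771--1796.

\bibitem{DH} R.~Downey and D.~Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{FNS} S.~Figueira, A.~Nies and F.~Stephan, \emph{Lowness properties and approximations of the jump}, Ann. Pure Appl. Logic \textbf{152} (2008), 51--66.

\bibitem{GMNT} N.~Greenberg, J.~S.~Miller, A.~Nies and D.~Turetsky, \emph{Martin-L\"of reducibility and cost functions}, arXiv:1707.00258.

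\bibitem{GT} N.~Greenberg and D.~Turetsky, \emph{Strong jump-traceability and Demuth randomness}, Proc. London Math. Soc. \textbf{108} (2014), 738--779; arXiv:1109.6128.

\bibitem{HNS} D.~Hirschfeldt, A.~Nies and F.~Stephan, \emph{Using random sets as oracles}, J. London Math. Soc. \textbf{75} (2007), 610--622.

\bibitem{Jockusch} C.~G.~Jockusch, Jr., \emph{Degrees of generic sets}, in: Recursion Theory: its Generalisations and Applications, London Math. Soc. Lecture Note Ser. 45, Cambridge University Press, 1980, 110--139.

\bibitem{KN} A.~Ku\v cera and A.~Nies, \emph{Demuth randomness and computational complexity}, Ann. Pure Appl. Logic \textbf{162} (2011), 504--513.

\bibitem{MM} W.~Miller and D.~A.~Martin, \emph{The degrees of hyperimmune sets}, Z. Math. Logik Grundlagen Math. \textbf{14} (1968), 159--166.

\bibitem{Ng} K.~M.~Ng, \emph{On strongly jump traceable reals}, Ann. Pure Appl. Logic \textbf{154} (2008), 51--69.

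\bibitem{Nies05} A.~Nies, \emph{Lowness properties and randomness}, Adv. Math. \textbf{197} (2005), 274--305.

\bibitem{NiesBook} A.~Nies, \emph{Computability and Randomness}, Oxford University Press, 2009.

\bibitem{Nies12} A.~Nies, \emph{Computably enumerable sets below random sets}, Ann. Pure Appl. Logic \textbf{163} (2012), 1596--1610.

\bibitem{ZL} A.~K.~Zvonkin and L.~A.~Levin, \emph{The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms}, Russian Math. Surveys \textbf{25} (1970), no.~6, 83--124.

\end{thebibliography}

\end{document}
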